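\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\jac}{\mathrm{jac}}
\newcommand{\calC}{\mathcal{C}}

\begin{document}
\title{Chen's isogenies and expansion in base $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De Smit and Edixhoven extended Chen's isogenies between modular
jacobians to objects of additive categories on which $\GL_2(\FF)$ acts,
$\FF$ being any finite field. We derive their theorem from one
isomorphism between spaces of binary forms, with no characters and no
case distinction. We also obtain its $\ZZ_{(l)}$-linear refinement
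without Conlon induction.
\end{abstract}

\bigskip\noindent
This note gives a short proof of the theorem of de Smit and
Edixhoven~\cite{dSE} that lies behind Chen's isogenies. The theorem is a
statement in characteristic zero, but we prove it in the characteristic
of the finite field. There it comes down to the fact that an integer
between $0$ and $q^2-1$ is given by two digits in base~$q$.

Let $\FF$ be a field with $q$ elements, of characteristic $p$, and let
$\FF'$ be its quadratic extension. Put $G=\GL_2(\FF)$, $P=\PP^1(\FF)$
and $P'=\PP^1(\FF')$. The involutions
$$
\tau\colon (a,b)\mapsto(b,a)\ \text{ of } P\times P,
\qquad
\sigma\colon (x:y)\mapsto(x^q:y^q)\ \text{ of } P'
$$
commute with the action of $G$. Choose $z_0\in P'-P$. We write $B$, $T$,
$N$, $T'$ and $N'$ for the stabilizers in $G$ of $\infty$, $(0,\infty)$,
$\{0,\infty\}$, $z_0$ and $\{z_0,\sigma z_0\}$, respectively.

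When $q=p$, the group $G$ acts on the compactified modular curve
$X=X(p)_\QQ$ that classifies elliptic curves with a basis of their
$p$-torsion. The subject began with the following result~\cite{Chen}.

\begin{theorem}[Chen]\label{chen}
There are isogenies over $\QQ$
$$
\jac(X/T)\sim\jac(X/T')\times\jac(X/B)^2,\qquad
\jac(X/N)\sim\jac(X/N')\times\jac(X/B).
$$
\end{theorem}

\noindent
Chen used the trace formula. Edixhoven~\cite{Edi} replaced it by a
computation with the character table of $\GL_2(\FF_p)$. De Smit and
Edixhoven~\cite{dSE} then treated every $\FF$, comparing permutation
characters by an analysis of the orbits of $B$ and of~$T'$. For $q$ an
odd prime there are also proofs by explicit correspondences, due to
Chen~\cite{Chen2}, Birch and Zagier (see~\cite{CS}), Rebolledo and
Wuthrich~\cite{RW}, and Chen and Salari Sharif~\cite{CS}.

If a group $H$ acts on an object $M$ of a category, $M^H$ denotes the
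object that represents $\Hom(-,M)^H$, when there is one. Here is the main
theorem of \cite{dSE} (Th\'eor\`eme~2 there).

\begin{theorem}[de Smit--Edixhoven]\label{main}
Let $G$ act on an object $M$ of a $\QQ$-linear additive category
$\calC$, and suppose that $M^H$ exists for every subgroup $H$ of~$G$.
There are isomorphisms
\begin{align}
M^T\oplus M^G\oplus M^G &\cong M^{T'}\oplus M^B\oplus M^B, \label{MT}\\
M^N\oplus M^G &\cong M^{N'}\oplus M^B, \label{MN}
\end{align}
functorial in $M$ with its $G$-action.
\end{theorem}

\noindent
As in \cite{Edi,dSE}, one gets Theorem~\ref{chen} by taking $M=\jac(X)$
in the category of abelian varieties over $\QQ$ up to isogeny. In that
category $M^H=\jac(X/H)$, and this vanishes for $H=G$ since $X/G$ is the
$j$-line.

For a commutative ring $R$ and a finite $G$-set $U$, we regard the
permutation module $R[U]$ as the module of functions $U\to R$. Apart
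from Yoneda's lemma, the only general result needed for
Theorem~\ref{main} is the Krull--Schmidt theorem \cite[\S6]{CR}: a
finite-dimensional representation of $G$ over a field is a direct sum of
indecomposable ones, with uniquely determined multiplicities.

\begin{proof}[Proof of Theorem~\ref{main}]
We begin with the same formal reduction as \cite{dSE}. If $\calC$ is
$R$-linear, then $\Hom(A,M^H)=\Hom_{R[G]}(R[G/H],\Hom(A,M))$, naturally
in $A$ and in~$M$. By Yoneda's lemma, \eqref{MT} and \eqref{MN} therefore
follow from isomorphisms of $R[G]$-modules
\begin{align}
R[G/T]\oplus R^2 &\cong R[G/T']\oplus R[G/B]^2, \label{RT}\\
R[G/N]\oplus R &\cong R[G/N']\oplus R[G/B]. \label{RN}
\end{align}
We construct these over the field $k=\FF'$, and then pass to~$\QQ$.

Let $S$ and $S'$ be the spaces of homogeneous polynomials in $k[x,y]$ of
degrees $q-1$ and $q^2-1$. Since $\lambda^{q-1}=1$ for
$\lambda\in\FF^*$, evaluating $f\in S$ on $\FF^2-\{0\}$ gives a function
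on~$P$. If this function is a constant $c$, then $f(x,1)-c$ has $q$ roots
and degree less than $q$; hence $f=cy^{q-1}$, and $c=f(1,0)=0$. So
$k\oplus S$ embeds in $k[P]$, and both have dimension $q+1$. The same
argument applies with $\FF'$ in place of~$\FF$. Thus, as $k[G]$-modules,
$$
k[P]=k\oplus S,\qquad k[P']=k\oplus S'.
$$

Now consider the $k$-linear map
\begin{equation}\label{mu}
\mu\colon S\otimes_k S\longrightarrow S',\qquad
f\otimes h\longmapsto f(x,y)\,h(x^q,y^q).
\end{equation}
It sends the monomials of degrees $i$ and $j$ in $x$, for $0\le i,j<q$,
to the monomial of degree $i+qj$ in~$x$. So it is bijective. It commutes
with $G$, because $(ax+by)^q=ax^q+by^q$ for $a,b\in\FF$. Finally
$\mu(h\otimes f)=\mu(f\otimes h)\circ\sigma$ as functions on $P'$,
because $t^{q^2}=t$ for $t\in\FF'$. Expanding
$k[P\times P]=(k\oplus S)\otimes(k\oplus S)$ and applying $\mu$, we get
\begin{equation}\label{ordered}
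k[P\times P]\cong k[P']\oplus S\oplus S,
\end{equation}
where $\tau$ corresponds to composition with $\sigma$ on $k[P']$ and to
the exchange of the two copies of~$S$. Taking the vectors fixed by this
involution gives
\begin{equation}\label{unordered}
k[(P\times P)/\tau]\cong k[P'/\sigma]\oplus S.
\end{equation}
The group $G$ is doubly transitive on $P=G/B$, and it is transitive on
$P'-P=\FF'-\FF$ (use the maps $z\mapsto az+b$). Hence
\begin{align*}
P\times P&=G/T\sqcup P, & P'&=G/T'\sqcup P,\\
(P\times P)/\tau&=G/N\sqcup P, & P'/\sigma&=G/N'\sqcup P.
\end{align*}
By Krull--Schmidt we may cancel $k[P]$ in \eqref{ordered} and in
\eqref{unordered}. Adding $k^2$ to both sides of the first, and $k$ to
both sides of the second, we obtain \eqref{RT} and \eqref{RN} for $R=k$.

It remains to show that $k[U]\cong k[V]$ implies $\QQ[U]\cong\QQ[V]$, for
finite $G$-sets $U$ and~$V$. As an $\FF_p[G]$-module, $k[U]$ is the sum
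of $[k:\FF_p]$ copies of $\FF_p[U]$, and similarly for~$V$. So
$\FF_p[U]\cong\FF_p[V]$, again by Krull--Schmidt. Such an isomorphism is
an invertible matrix $(a_{v,u})$ over $\FF_p$ with $a_{gv,gu}=a_{v,u}$
for all $g\in G$. Replace each entry by its representative in
$\{0,\dots,p-1\}$. The resulting integer matrix satisfies the same
equalities, and its determinant is prime to~$p$. It is therefore an
isomorphism of $G$-modules over $\QQ$, and even over the
localization~$\ZZ_{(p)}$.
\end{proof}

\begin{rem}
The ingredients are classical. The module $S$ is the Steinberg module,
and \eqref{mu} is an elementary case of Steinberg's tensor product
theorem~\cite{St}, which in rank one goes back to Brauer and
Nesbitt~\cite{BN}. For recent work on restricting mod~$p$
representations of $\GL_2$ to a subfield, see~\cite{GG}. The descent from
$k$ to $\FF_p$ is the Noether--Deuring argument, and it is well known
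that maps between permutation modules lift. Reduction modulo $p$ has also
appeared in this problem before: the argument of Birch and Zagier and its
extension in~\cite{CS} use it to show that the eigenvalues of certain
circulant matrices are non-zero. The point of this note, which I have not
seen elsewhere, is that \eqref{mu} and its compatibility with the two
involutions give the whole of Theorem~\ref{main}.
\end{rem}

\begin{rem}
In \cite{dSE} each of the two relations is checked on $B$ and on $T'$,
and the longest of these four verifications is that of \eqref{RN}
on~$T'$. Here the map $\mu$ replaces all four, and \eqref{RN} costs only
the passage from \eqref{ordered} to~\eqref{unordered}. That passage is
valid for even $q$ as well: over any ring, the functions invariant under
an involution are the functions on the quotient set.
\end{rem}

\noindent
De Smit and Edixhoven also determined which primes have to be inverted
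\cite[Th\'eor\`eme~3]{dSE}, by means of Conlon's induction theory and of
the subgroups of $G$ that are cyclic modulo~$l$. Our proof has already
dealt with the prime~$p$. For the other primes it is enough to use a
basic theorem of Swan (\cite{Swan}; see \cite[\S16.1]{Serre}): for a
finite group $\Gamma$, two finitely generated projective
$\ZZ_l[\Gamma]$-modules are isomorphic if they become so over~$\QQ_l$.

\begin{theorem}[de Smit--Edixhoven]\label{local}
Let $l$ be a prime, and in Theorem~\ref{main} suppose only that $\calC$
is $\ZZ_{(l)}$-linear. Then there is a functorial isomorphism
\eqref{MT} if $l\nmid q^2-1$, and a functorial isomorphism \eqref{MN} if
$l\nmid q-1$.
\end{theorem}

\begin{proof}
We need \eqref{RT}, respectively \eqref{RN}, over~$\ZZ_{(l)}$. As the
case $l=p$ is done, we assume that $l\nmid q(q-1)$; in particular $l$ is
odd. It suffices to work over $R=\ZZ_l$, since we can then reduce the
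isomorphism modulo $l$ and lift its matrix to $\ZZ$ as above. All the
actions factor through $\Gamma=G/\FF^*$, which has order $q(q^2-1)$. The
image of $T'$ has index $q(q-1)$ in $\Gamma$, so it contains a Sylow
$l$-subgroup $L$ of~$\Gamma$. An $R[\Gamma]$-module that is free over
$R[L]$ is projective, because an $L$-equivariant splitting of a
surjection can be averaged over~$\Gamma/L$.

If $l\nmid q+1$, then $L$ is trivial. Both sides of \eqref{RT} and
\eqref{RN} are then projective, and they are isomorphic over $\QQ_l$, so
Swan's theorem applies.

If $l\mid q+1$, only \eqref{RN} is asserted. The group $L$ acts freely on
$G/B$ and on $G/N$, whose stabilizers in $\Gamma$ have orders $q(q-1)$
and $2(q-1)$. In $G/N'$ it fixes the pair $\{z_0,\sigma z_0\}$ and
permutes the other pairs $\{z,\sigma z\}$ freely. Indeed, an element of
odd order that preserves two such pairs fixes four points of $P'$, and so
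is trivial. Hence the quotient $W$ of $R[G/N']$ by the constant functions
is free over~$R[L]$. Moreover $R[G/N']\cong R\oplus W$, because
$\#(G/N')=q(q-1)/2$ is a unit in~$R$. Cancelling the trivial summand in
\eqref{RN} over $\QQ_l$, we see that the projective modules $R[G/N]$ and
$W\oplus R[G/B]$ become isomorphic over~$\QQ_l$. By Swan's theorem they
are isomorphic, and adding $R$ to both gives~\eqref{RN}.
\end{proof}

\begin{rem}
The conditions on $l$ cannot be weakened \cite[Remarque~4]{dSE}. Under
these conditions, the isogenies of Theorem~\ref{chen} can be chosen of
degree prime to~$l$ \cite[Th\'eor\`eme~4]{dSE}. That application combines
Theorem~\ref{local} with a geometric bound on the kernels of the maps
$\jac(X/H)\to\jac(X)$, to which we add nothing here.
\end{rem}

\end{document}
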